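\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem*{BigThm}{Theorem A}
\newtheorem*{MainLem}{Lemma B}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\epsilon}
\numberwithin{equation}{section}

\begin{document}

\title{From P\'olya--Vinogradov to short character sums: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fromm and Goldmakher proved that if the P\'olya--Vinogradov bound can be improved to $o(\sqrt q\log q)$ for even quadratic characters, then sums of odd quadratic characters modulo $p$ already cancel at length $p^\e$. We give a short, self-contained proof. It uses no mean value theorem for multiplicative functions, no sieve, and not even the prime number theorem.
\end{abstract}

\maketitle

\section{Introduction}

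For a Dirichlet character $\chi$, write $S_\chi(t):=\sum_{n\le t}\chi(n)$. If $\chi$ is primitive of conductor $q>1$, the P\'olya--Vinogradov inequality gives
\begin{equation}\tag{$*$}\label{PV}
|S_\chi(t)|\ll\sqrt q\log q ,
\end{equation}
which says nothing when $t\le\sqrt q$. For the quadratic character $\xi$ modulo a prime $p$, the work of Burgess \cite{Bu} and Hildebrand \cite{HiB} shows that $S_\xi(t)=o(t)$ as soon as $t>p^{1/4-o(1)}$. A classical conjecture predicts that for each fixed $\e>0$,
\begin{equation}\tag{$\dag$}\label{short}
S_\xi(t)=o(t)\qquad\text{uniformly for }t\ge p^\e .
\end{equation}

Fromm and Goldmakher \cite{FG} discovered that any improvement in the order of magnitude of \eqref{PV} yields \eqref{short} for odd $\xi$. This note gives an elementary proof of their theorem. They state it for prime conductors; we allow any conductor, since the proof is the same.

\begin{BigThm}
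Assume that $\max_t|S_\chi(t)|=o(\sqrt q\log q)$ as $\chi$ runs over the even primitive quadratic characters, $q$ being the conductor. Fix $\e>0$. Then, as $\xi$ runs over the odd primitive quadratic characters of conductor $k\to\infty$, we have $S_\xi(t)=o(t)$ uniformly for $t\ge k^\e$.
\end{BigThm}

The proof in \cite{FG} quotes three results. The first is a lower bound of Bober and Goldmakher \cite{BG} for twisted character sums. The second is the mean value theorem of Hall and Tenenbaum \cite{HT}, which rests on Hal\'asz's method and the prime number theorem with an error term. The third is a lower bound of Granville and Soundararajan \cite{GS} for the mean of $1*f$, which rests on Hildebrand's lower bound for nonnegative multiplicative functions \cite{HiQ}. Bordignon and Francis \cite{BF} made this argument explicit, and Mangerel \cite{Ma} and Granville and Mangerel \cite{GM} obtained more general results of the same kind. All of these proofs use a theorem of Hal\'asz type to show that a character with a large sum pretends to be $1$, and then a second substantial theorem to deduce that a logarithmic sum is large.\footnote{A recent preprint \cite{OAI} asserts that no Dirichlet $L$-function vanishes in $\operatorname{Re}s>7/8$. Such a half-plane gives \eqref{short} outright, but it lies far deeper than Theorem A and plays no role here.}

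We avoid both steps, and never determine how the character behaves on the primes. Set
\[
\M_f(x):=\frac1x\sum_{n\le x}f(n)
\qquad\text{and}\qquad
I_f(x):=\int_0^x\M_f(y)\,\frac{dy}y=\sum_{n\le x}f(n)\Big(\frac1n-\frac1x\Big).
\]
The weights in $I_f$ come from the Fej\'er kernel, and as a result the hypothesis of Theorem A gives $I_\xi(x)=o(\log k)$ for all $x$. So it is enough to know that a large mean stays large for a while.

\begin{MainLem}
For each $c\in(0,1]$ there are $\delta>0$ and $x_0$ with the following property. If $f:\mathbb N\to\{-1,0,1\}$ is completely multiplicative, $x\ge x_0$, and $|\M_f(x)|\ge c$, then throughout the interval $[x,x^{1+\delta}]$ the function $\M_f$ has constant sign and absolute value at least $c/2$.
\end{MainLem}

This takes the place of the lemma of the same name in \cite{FG}, which is a different statement and is not needed here. The fact that means of real multiplicative functions vary slowly is due to Hildebrand \cite{HiW,HiB}; see \cite{GSD} for sharper estimates. Our proof of Lemma B is a short variant of his method \cite{HiW,HiP} of comparing $\M_f(y)$ with $f(p)\M_f(y/p)$. We pick a level that $|\M_f|$ seldom approaches before $x$, and show that it cannot approach that level at all in $[x,x^{1+\delta}]$. Arranged in this way, the argument needs only a crude bound for primes in short intervals. A binomial coefficient supplies one, as in Richter's proof of the prime number theorem \cite{Ri}.

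\section{Proofs}

Throughout, $p$ denotes a prime and $e(\alpha):=e^{2\pi i\alpha}$. We assume three textbook facts.
\begin{itemize}
\item (Gauss) If $\chi$ is primitive modulo $q$, then $\sum_{b=1}^q\chi(b)e(bn/q)=\overline{\chi}(n)\tau$ for all integers $n$, where $\tau$ depends only on $\chi$ and $|\tau|=\sqrt q$.
\item (Fej\'er) If $T$ is a step function on $[0,1)$ with Fourier coefficients $\widehat T(n)$, and $N\ge1$ is an integer, then $\big|\sum_{|n|\le N}(1-|n|/N)\widehat T(n)e(n\alpha)\big|\le\max|T|$ for all real $\alpha$.
\item (Mertens) For $x\ge2$ we have $\sum_{p\le x}1/p=\log\log x+O(1)$.
\end{itemize}

We begin with the link between $I_\xi$ and long character sums. The use of a twist and the Fej\'er kernel goes back to Paley \cite{Pa}, Goldmakher and Lamzouri \cite{GL}, and \cite{BG}. For us the single twist modulo $4$ suffices.

\begin{lemma}\label{lem:fejer}
For each odd primitive quadratic character $\xi$ of conductor $k>4$, there is an even primitive quadratic character $\chi$ of conductor $q\in[k/4,4k]$ such that
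\[
|I_\xi(x)|\le\frac{2\pi}{\sqrt q}\max_t|S_\chi(t)|\qquad\text{for all }x>0 .
\]
\end{lemma}

\begin{proof}
Let $\psi(n)=\sin(\pi n/2)$ be the odd character modulo $4$, and let $\chi$ be the primitive character inducing $\xi\psi$. (For prime $k$, simply $\chi=\xi\psi$ and $q=4k$.) The twist changes only the component of $\xi$ at the prime $2$. Hence $k/4\le q\le4k$, the character $\chi$ is even and quadratic, and $\chi(n)\psi(n)$ equals $\xi(n)$ for odd $n$ and $0$ for even $n$.

Put $T(\alpha):=S_\chi(q\alpha)$ for $0\le\alpha<1$. For $n\ne0$,
\[
\widehat T(n)=\sum_{b=1}^{q-1}\chi(b)\int_{b/q}^1e(-n\alpha)\,d\alpha=\frac{\tau\chi(n)}{2\pi in},
\]
while $\widehat T(0)=\sum_b\chi(b)(1-b/q)=0$, as one sees by pairing $b$ with $q-b$. The Fej\'er sum at $\alpha=1/4$ is therefore
\[
\frac\tau\pi\sum_{n=1}^N\Big(1-\frac nN\Big)\frac{\chi(n)\sin(\pi n/2)}n=\frac\tau\pi\,I_{\chi\psi}(N).
\]
Thus $|I_{\chi\psi}(x)|\le\pi q^{-1/2}\max|S_\chi|$ for positive integers $x$. The same holds for all $x>0$, because $I_{\chi\psi}$ vanishes on $(0,1]$ and is monotone between consecutive integers. To finish, sort integers by the power of $2$ dividing them to get $I_\xi(x)=\sum_{r\ge0}\xi(2^r)2^{-r}I_{\chi\psi}(x/2^r)$.
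\end{proof}

Granting Lemma B for the moment, the theorem follows at once.

\begin{proof}[Proof of Theorem A]
Fix $c\in(0,1]$, and take $\delta$ and $x_0$ from Lemma B. Suppose that $|S_\xi(t)|\ge ct$ for some $t\ge k^\e$, where $k>4$ and $k^\e\ge x_0$. Lemmas B and \ref{lem:fejer} give
\[
\frac{c\delta\e}2\log k\le\bigg|\int_t^{t^{1+\delta}}\M_\xi(y)\,\frac{dy}y\bigg|
=\big|I_\xi(t^{1+\delta})-I_\xi(t)\big|\le\frac{4\pi}{\sqrt q}\max|S_\chi| .
\]
By hypothesis the right side is $o(\log k)$, so $k$ is bounded in terms of $c$ and $\e$. As $c$ was arbitrary, the theorem is proved.
\end{proof}

For Lemma B we need two classical estimates, and we include their proofs. The first is a form of Elliott's dual of the Tur\'an--Kubilius inequality \cite[Lemma 4.7]{El}. The second is Chebyshev's argument; compare \cite[\S3]{Ri}. From now on all implied constants are absolute.

\begin{lemma}\label{lem:primes}
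Let $0<\eta\le1/2$.
\begin{enumerate}
\item[(a)] Let $f:\mathbb N\to[-1,1]$ be completely multiplicative and let $y\ge1$. The set $E$ of primes $p\le\sqrt y$ with $|f(p)\M_f(y/p)-\M_f(y)|>\eta$ satisfies $\sum_{p\in E}1/p\ll\eta^{-2}$.
\item[(b)] If $u\ge2/\eta$, then $\displaystyle\sum_{u<p\le(1+\eta)u}\frac1p\ll\frac{\eta\log(1/\eta)}{\log u}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $s_p$ be the sign of $f(p)\M_f(y/p)-\M_f(y)$, and put
\[
h:=\sum_{p\in E}\frac1p,\qquad g(n):=\sum_{p\in E}s_p\Big(1_{p\mid n}-\frac1p\Big).
\]
The sum $\sum_{n\le y}(1_{p\mid n}-1/p)(1_{p'\mid n}-1/p')$ is at most $y/p$ if $p=p'$, and is $O(1)$ if $p$ and $p'$ are distinct primes. Since $|E|^2\le y$, we get $\sum_{n\le y}g(n)^2\ll y(h+1)$. By Cauchy--Schwarz,
\[
\eta h\le\sum_{p\in E}\frac{s_p}p\big(f(p)\M_f(y/p)-\M_f(y)\big)=\frac1y\sum_{n\le y}f(n)g(n)\ll\sqrt{h+1},
\]
so $h\ll\eta^{-2}$.

(b) Let $n:=\lfloor(1+\eta)u\rfloor$ and $r:=n-\lfloor u\rfloor$, so that $\eta u/2\le r\le2\eta u\le u$. Each prime in the sum is at most $n$ and exceeds both $r$ and $n-r$, so it divides $\binom nr$. Since $\binom nr\le(en/r)^r\le(3e/\eta)^{2\eta u}$, there are at most $2\eta u\log(3e/\eta)/\log u$ such primes, and each contributes less than $1/u$.
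\end{proof}

\begin{proof}[Proof of Lemma B]
Write $\M=\M_f$. Let $\eta\in(0,c/4)$ be sufficiently small in terms of $c$, set
\[
\rho:=1+\eta,\qquad H:=\eta^{-3},\qquad\delta:=e^{-H},
\]
and let $x$ be sufficiently large in terms of $\eta$. For $u\le v$ we trivially have $|\M(v)-\M(u)|\le(2(v-u)+1)/v$, so
\begin{equation}\label{cont}
|\M(v)-\M(u)|\le3\eta\qquad\text{whenever }1/\eta\le u\le v\le\rho u .
\end{equation}

We first choose the level. Let $J$ be the set of integers $j$ for which $(\rho^j,\rho^{j+1}]$ meets $(x^\delta,\sqrt x]$. As $x\to\infty$ the sum $\sum_{j\in J}1/j$ tends to $\log(1/(2\delta))$, so we may assume it is at most $H$. Let
\[
J(a):=\big\{j\in J:\ |\M(x/\rho^j)|\text{ is within $5\eta$ of }a\big\}.
\]
A given $j$ belongs to $J(a)$ only for $a$ in an interval of length $10\eta$. By averaging, we can fix $a\in[c/2,c]$ with
\begin{equation}\label{rare}
\sum_{j\in J(a)}\frac1j\le\frac{20\eta H}c .
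\end{equation}

We claim that \emph{there is no $y\in[x,x^{1+\delta}]$ for which $|\M(y)|$ is within $\eta$ of $a$.} The lemma follows from this. Indeed, on that interval $\M$ is continuous except for jumps of size at most $1/x<\eta$, so it can cross neither $a$ nor $-a$. As $|\M(x)|\ge c\ge a$, it stays above $a$ or stays below $-a$.

Suppose that such a $y$ exists, and let $E$ be the corresponding set from Lemma \ref{lem:primes}(a). Take any prime $p\in(x^{2\delta},\sqrt x]$ outside $E$. Then $|f(p)\M(y/p)|$ is within $2\eta$ of $a$. Since $a>2\eta$, we must have $f(p)=\pm1$, so $|\M(y/p)|$ is within $2\eta$ of $a$. Also $px/y\in(x^\delta,\sqrt x]$, so for some $j\in J$,
\begin{equation}\label{block}
\rho^jy/x<p\le\rho^{j+1}y/x .
\end{equation}
Applying \eqref{cont} with $u=y/p$ and $v=x/\rho^j$ shows that $j\in J(a)$.

Thus every prime in $(x^{2\delta},\sqrt x]$ either lies in $E$ or satisfies \eqref{block} for some $j\in J(a)$. Since $\log(\rho^jy/x)\ge j\eta/2$, Lemma \ref{lem:primes}(b) shows that the primes satisfying \eqref{block} have reciprocal sum $\ll\log(1/\eta)/j$. By Mertens' estimate, Lemma \ref{lem:primes}(a) and \eqref{rare},
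\[
H\ll\sum_{x^{2\delta}<p\le\sqrt x}\frac1p\ll\eta^{-2}+\log(1/\eta)\sum_{j\in J(a)}\frac1j\ll\frac{\eta\log(1/\eta)}c\,H .
\]
This is impossible once $\eta$ is small enough in terms of $c$, and the claim is proved.
\end{proof}

\end{document}
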